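# Global well-posedness of the Zakharov system on $\mathbb T^2$ without modified energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of J. Wang's theorem that the two-dimensional periodic Zakharov system is globally well-posed in $H^s\times L^2\times H^{-1}$ for $1/2<s<1$ below the ground-state mass, with the same growth bound. The proof uses the ordinary Hamiltonian and one elementary trilinear estimate. It also settles the endpoint $s=1/2$.

## 1. Introduction

Let $\mathbb T^2=(\mathbb R/2\pi\gamma_1\mathbb Z)\times(\mathbb R/2\pi\gamma_2\mathbb Z)$ with arbitrary $\gamma_1,\gamma_2>0$. Consider

$$iu_t+\Delta u=nu,\qquad n_{tt}-\Delta n=\Delta|u|^2,\qquad (u,n,n_t)|_{t=0}=(u_0,n_0,n_1).\tag{1}$$

As in [W], $n$ is real and $n_1$ has mean zero, so $n_t$ always has mean zero. Let $D=\sqrt{-\Delta}$, and let $Q$ be the ground state of $-\Delta Q+Q=Q^3$ on $\mathbb R^2$.

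Kishimoto [K1] proved local well-posedness in $H^s\times L^2\times H^{-1}$ for $1/2\le s\le1$. Below the mass of $Q$, solutions are global for $s=1$ by Kishimoto and Maeda [KM], and for $s>9/14$ by Kishimoto [K2]. The best previous result is the following.

**Theorem 1** (Wang [W, Theorem 1.1]). *Let $1/2<s<1$, and let $(u_0,n_0,n_1)\in H^s\times L^2\times H^{-1}$ with $\|u_0\|_2<\|Q\|_{L^2(\mathbb R^2)}$. Then (1) has a global solution in $C(\mathbb R;H^s\times L^2\times H^{-1})$. It is unique in the class of (LWP) below and depends continuously on the data. For every $\varepsilon>0$ there is $C_\varepsilon$, depending also on the data, $s$ and the torus, such that*

$$\sup_{|t|\le T}\big(\|u(t)\|_{H^s}+\|n(t)\|_2+\|D^{-1}n_t(t)\|_2\big)\le C_\varepsilon(1+T)^{\frac{1-s}{2s-1}+\varepsilon}\qquad(T\ge0).$$

In a separate theorem, which we do not revisit, Wang constructs small-data blow-up for every $s<1/2$. He leaves $s=1/2$ open.

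### What is new

To my knowledge, the only previous proof of Theorem 1 is the one in [W]. It uses the $I$-method with cubic, quartic and quintic corrections to the energy. This produces seven multilinear remainders, of degree up to six, whose bounds draw on the multilinear and wave Strichartz estimates of [K2].

Sections 2–4 give a complete proof with no $I$-operator, no correction terms and no quoted dispersive estimate. Section 5, which is not needed for Theorem 1, sharpens one constant and obtains the endpoint.

**Theorem 2.** *The existence, uniqueness and continuous dependence statements of Theorem 1 also hold for $s=1/2$.*

The idea is to split $u_0=v_0+w_0$ at a frequency $N$ and to evolve both parts by the linear equation

$$if_t+\Delta f=nf,\tag{2}$$

where $n$ is the wave component of the true solution. Then $u=v+w$, and each part conserves its own mass. The ordinary Hamiltonian of $(v,n)$ has derivative exactly $-\int n_t\,(2\operatorname{Re}v\bar w+|w|^2)$. A single estimate for $\iint n_tf\bar g$ controls this derivative and also shows that $w$ stays small.

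Splitting the data goes back to Bourgain [B2], and was applied to the Zakharov system by Pecher [P]. In that method the low part solves the nonlinear system, and the splitting is revised at each time step. Here it is made only once. The use of mass conservation over many time steps is in the spirit of [CHT], and the wave is treated as a linear potential in [CHN]. Section 2 uses Bourgain's norms and $L^4$ counting method [B1], and Kishimoto's observation [K1] that resonant interactions are confined to thin annuli. See also [KNS] for Strichartz estimates on shells.

### The two quoted results

Both are also used in [W].

**(LWP)** [K1, Theorems 1.1, 2.3, 2.4]. *Let $0\le s-\ell\le1$ and $2s\ge\ell+1\ge1$, and put $\mathcal H^{s,\ell}=H^s\times H^\ell\times H^{\ell-1}$. For every ball in $\mathcal H^{s,\ell}$ there is $T_0>0$ such that data in the ball have solutions in $C([-T_0,T_0];\mathcal H^{s,\ell})$, and the solution map is Lipschitz on the ball. The solutions belong to, and are unique in, the Bourgain class $u\in X_S^{s,1/2,1}$, $n+i\langle\nabla\rangle^{-1}n_t\in X_{W_+}^{\ell,1/2,1}$.*

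We use only that these classes shrink as $s$ and $\ell$ increase. For $\ell=0$ this is the uniqueness class of [W]. (There $D^{-1}$ replaces $\langle\nabla\rangle^{-1}$. For a solution the difference lies in $C^1_tH^1$, so the class is unchanged.)

**(GN)** [We], [CM]; see [K2, §1] for this form. *For $f\in H^1(\mathbb T^2)$,*

$$\|f\|_4^4\le 2\|Q\|_{L^2(\mathbb R^2)}^{-2}\|f\|_2^2\|\nabla f\|_2^2+C\|f\|_2^4.$$

It follows from (LWP) that *a solution with smooth data is smooth throughout its lifespan*. Indeed, fix a compact interval of existence in $\mathcal H^{s,\ell}$, and apply Lipschitz dependence to the solution and its small spatial translates. This bounds its difference quotients, and hence its $\mathcal H^{s+1,\ell+1}$ norm. Now apply (LWP) at $(s+1,\ell+1)$ and repeat.

### Notation

We write $\|\cdot\|_p$ for spatial norms, $k$ for points of the dual lattice, and $\langle k\rangle=(1+|k|^2)^{1/2}$. The unitary space-time Fourier transform is $\tilde f(\tau,k)$. Implicit constants depend only on the torus unless stated otherwise.

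Fix a Schwartz function $\rho$ on $\mathbb R$ with $\int\rho=1$ whose Fourier transform is even, nonnegative and supported in $[-1,1]$. Then $\rho>0$ on $[0,1]$.

## 2. A trilinear estimate

In this section all functions are defined on $\mathbb R\times\mathbb T^2$.

**Lemma 3.** *Let $L,\mu\ge1$ and $R\ge0$. If $\tilde f$ is supported where $\big|\tau+|k|^2\big|\le L$ and $R\le|k|\le R+\mu\sqrt L$, then*

$$\|f\|_{L^2_tL^4_x}\lesssim(\mu L)^{1/4}\|f\|_{L^2_{t,x}}.$$

*Proof.* We first show, allowing $\big|\tau+|k|^2\big|\le2L$, that

$$\|f\|_{L^4_{t,x}}^4\lesssim\mu L^2\|f\|_{L^2_{t,x}}^4.\tag{3}$$

By the triangle inequality, we may assume that the frequencies $k$ lie in a sector of opening $\pi/6$. They then lie within $W=\mu\sqrt L$ of a circular arc whose chords all make an angle at most $\pi/12$ with a fixed line. If a difference of two frequencies has length at least $8W$, its angle with this line is at most $\pi/12+\arcsin\frac14<\pi/6$. So any two differences $q,r$ satisfy

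$$|q|,|r|\ge8W\quad\Longrightarrow\quad|q\cdot r|\ge\tfrac12|q||r|\ge32L.\tag{4}$$

Write $f=\sum_k\phi_k(t)e^{ik\cdot x}$ and $c_k=\|\phi_k\|_{L^2(\mathbb R)}$. Bernstein's inequality in time gives $\|\phi_k\|_{L^4(\mathbb R)}\lesssim L^{1/4}c_k$. Since

$$|k|^2-|k+q|^2-|k+r|^2+|k+q+r|^2=2q\cdot r,$$

the integral of $\phi_k\bar\phi_{k+q}\bar\phi_{k+r}\phi_{k+q+r}$ vanishes unless $|q\cdot r|\le4L$. By symmetry in $q$ and $r$,

$$\|f\|_{L^4_{t,x}}^4\lesssim L\sum_q\ \sum_{|r|\le|q|,\ |q\cdot r|\le4L}\ \sum_kc_kc_{k+q}c_{k+r}c_{k+q+r}.$$

In a nonzero term, $|r|<8W$ by (4). For $q\ne0$, the component of $r$ along $q$ has size at most $\min(|q|,4L/|q|)\le2\sqrt L$. So each $q$ admits $O(W\sqrt L)=O(\mu L)$ values of $r$. By Cauchy–Schwarz, the inner sum is at most $\sum_kc_k^2c_{k+q}^2$. Summing over $r$ and $q$ gives (3).

Now use Hölder's inequality on the intervals $[j/L,(j+1)/L]$, and apply (3) to $\rho(Lt-j)f$:

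$$\|f\|_{L^2_tL^4_x}^2\lesssim L^{-1/2}\sum_j\|\rho(Lt-j)f\|_{L^4_{t,x}}^2\lesssim(\mu L)^{1/2}\|f\|_{L^2_{t,x}}^2.\qquad\square$$

For a parameter $\Lambda\ge1$, which will be an inverse time scale, define

$$\omega=\big|\tau+|k|^2-i\Lambda\big|,\qquad\|f\|_{X^\sigma}=\big\|\langle k\rangle^\sigma\omega^{1/2}\tilde f\big\|_{L^2_{\tau,k}}.$$

Since $\omega\ge\Lambda$, we have $\|f\|_{L^2_tH^\sigma}\le\Lambda^{-1/2}\|f\|_{X^\sigma}$. Also put

$$\|V\|_Y=\|V\|_{L^\infty_tL^2_x}+\|V_t\|_{L^\infty_tH^{-1}},\qquad B(V,f,g)=\iint Vf\bar g\,dx\,dt.$$

**Lemma 4.** *For each $0<\delta\le1/2$ there is $\kappa_\delta\ge1$ such that, for $\Lambda\ge\kappa_\delta$, $|\sigma|\le1-\delta$ and $f,g\in\bigcap_rX^r$,*

$$|B(V,f,g)|\le(\kappa_\delta/\Lambda)^{1/2}\|V\|_Y\|f\|_{X^\sigma}\|g\|_{X^{-\sigma}}.$$

*Proof.* Let $\|V\|_Y=1$. For dyadic $K\ge1$, let $f_K$ be the part of $f$ with $K\le\langle k\rangle<2K$. It suffices to prove

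$$|B(V,f_{K'},g_K)|\lesssim\Lambda^{-1/2}\frac{K'}K\|f_{K'}\|_{X^0}\|g_K\|_{X^0}\qquad(K'\le K).\tag{5}$$

Indeed, the case $K'>K$ is symmetric, and Schur's test for the kernel $\min(K'/K,K/K')^\delta$ then gives the lemma with $\kappa_\delta=C\delta^{-2}$.

Write $f=f_{K'}$ and $g=g_K$. We may discard the spatial frequencies of $V$ above $4K$, so that $\|V_t\|_{L^\infty_tL^2_x}\lesssim K$. Let $S_M$ be convolution in time with $M\rho(Mt)$. Then $S_MV$ has time frequencies in $[-M,M]$, and

$$\|S_MV\|_{L^\infty_tL^2_x}\lesssim1,\qquad\|V-S_MV\|_{L^\infty_tL^2_x}\lesssim K/M.\tag{6}$$

*Case 1: $K'\le K/8$.* Let $M=K^2/4$, and let $\Pi_K$ be the Fourier projection onto $\{\omega>M\}$. The time frequencies of $f-\Pi_Kf$ and $g-\Pi_Kg$ differ by at least $\frac{15}{16}K^2-2M>M$. So $S_MV$ does not couple these two functions, and

$$B(V,f,g)=B(V,f,\Pi_Kg)+B(V,\Pi_Kf,g-\Pi_Kg)+B(V-S_MV,f-\Pi_Kf,g-\Pi_Kg).\tag{7}$$

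Estimate each term in $L^\infty_tL^2_x\times L^2_tL^\infty_x\times L^2_{t,x}$. Bernstein's inequality for the middle factor costs $K'$. For any $F$ we have

$$\|\Pi_KF\|_{L^2_{t,x}}\le2K^{-1}\|F\|_{X^0},\qquad\|F\|_{L^2_{t,x}}\le\Lambda^{-1/2}\|F\|_{X^0}.$$

Hence the first two terms satisfy (5). By (6), the third satisfies (5) even with $\Lambda^{-1}$ in place of $\Lambda^{-1/2}$.

*Case 2: $K/4\le K'\le K$.* Write $V=\sum_\mu V^\mu$ over dyadic $\mu\ge1$, where $V^1=S_KV$ and $V^\mu=(S_{\mu K}-S_{\mu K/2})V$ for $\mu\ge2$. By (6), $\|V^\mu\|_{L^\infty_tL^2_x}\lesssim\mu^{-1}$.

Fix $\mu$, and let $f^j,g^j$ be the parts of $f,g$ with $j\mu K\le\tau<(j+1)\mu K$. Then $B(V^\mu,f^j,g^{j'})=0$ unless $|j-j'|\le2$.

Consider the part of $f^j$ with $L/2<\omega\le L$, where $L\ge\Lambda$ is dyadic. Any two of its spatial frequencies satisfy $\big||k|^2-|k'|^2\big|\le\mu K+2L$. If $d=\big||k|-|k'|\big|\ge1$, this gives $d(d+K)\lesssim\mu K+L$, and so $d\lesssim\mu+\sqrt L\lesssim\mu\sqrt L$. Thus Lemma 3 applies, and

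$$\|f^j\|_{L^2_tL^4_x}\lesssim\sum_{L\ge\Lambda}(\mu L)^{1/4}L^{-1/2}\|f^j\|_{X^0}\lesssim(\mu/\Lambda)^{1/4}\|f^j\|_{X^0}.$$

The same holds for $g^j$. Hölder's inequality and Cauchy–Schwarz in $j$ give

$$|B(V^\mu,f,g)|\lesssim\mu^{-1}(\mu/\Lambda)^{1/2}\|f\|_{X^0}\|g\|_{X^0}.$$

Summing over $\mu$ proves (5). $\square$

## 3. The linear equation

In this section $n$ is a smooth real function and $b$ is a smooth real vector field on $[0,T]\times\mathbb T^2$, with

$$n_t=\nabla\cdot b,\qquad\|n\|_Y+\|b\|_Y\le A,\qquad A\ge1.\tag{8}$$

We extend $n$ and $b$ to all times by their values at $t=0$ and $t=T$. This preserves their $Y$ norms. For smooth data, (2) has a unique smooth solution on $[0,T]$, and its $L^2$ norm is conserved.

**Proposition 5.** *If $f,g$ are smooth solutions of (2) on $[0,T]$, then for $0<\delta\le1/2$ and $0\le t\le T$,*

$$\Big|\int_0^t\!\!\int n_tf\bar g\Big|\lesssim\kappa_\delta(1+T)A^2\,\|f\|_{L^\infty_tH^{1-\delta}}\|g\|_{L^\infty_tH^\delta}.$$

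*Proof.* Let $\Lambda\ge4\kappa_\delta A^2$. Let $\chi\in C_c^\infty((0,T))$ be real and supported in an interval of length $O(1/\Lambda)$, with $|\chi|\le1$ and $|\chi'|\lesssim\Lambda$. Then

$$(i\partial_t+\Delta+i\Lambda)(\chi f)=n\chi f+i(\chi'+\Lambda\chi)f.$$

The symbol of the operator on the left has modulus $\omega$. So testing against the unit ball of $X^{-\sigma}$ and using Lemma 4 gives, for $|\sigma|\le1-\delta$,

$$\|\chi f\|_{X^\sigma}\le\tfrac12\|\chi f\|_{X^\sigma}+\Lambda^{-1/2}\|(\chi'+\Lambda\chi)f\|_{L^2_tH^\sigma}.$$

Thus $\|\chi f\|_{X^\sigma}\lesssim\|f\|_{L^\infty_tH^\sigma}$, and likewise for $g$. Since $n_t=\nabla\cdot b$,

$$\iint\chi^2n_tf\bar g=-\sum_{m=1,2}\Big(B(b_m,\partial_m(\chi f),\chi g)+B(b_m,\chi f,\partial_m(\chi g))\Big).$$

Apply Lemma 4 with $\sigma=-\delta$ to the first term and with $\sigma=1-\delta$ to the second. This gives

$$\Big|\iint\chi^2n_tf\bar g\Big|\lesssim A(\kappa_\delta/\Lambda)^{1/2}\|f\|_{L^\infty_tH^{1-\delta}}\|g\|_{L^\infty_tH^\delta}.\tag{9}$$

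To remove the cutoff, let $J=(t_0,t_0+h)\subset[0,T]$ with $h\le(4\kappa_\delta A^2)^{-1}$. Fix a real $\eta\in C_c^\infty((-1,1))$ with $\sum_{j\in\mathbb Z}\eta(y-j)^2=1$, and set

$$\chi_j(t)=\eta\Big(\log\frac{t-t_0}{t_0+h-t}-j\Big)\quad\text{on }J,\qquad\chi_j=0\quad\text{elsewhere}.$$

Then $\sum_j\chi_j^2=1_J$, and $\chi_j$ is admissible in (9) with $\Lambda=e^{|j|}/h$. For this $\Lambda$ we have $A(\kappa_\delta/\Lambda)^{1/2}\le e^{-|j|/2}$. Summing over $j$ yields

$$\Big|\int_J\!\int n_tf\bar g\Big|\lesssim\|f\|_{L^\infty_tH^{1-\delta}}\|g\|_{L^\infty_tH^\delta}.$$

Finally, $[0,t]$ splits into at most $1+4\kappa_\delta TA^2$ such intervals. $\square$

**Corollary 6.** *Let $N\ge(1+T)A^2$. If $w$ is a smooth solution of (2) and $w(0)$ has only frequencies $|k|>N$, then*

$$\|w(t)\|_{H^\sigma}\lesssim\|w(0)\|_{H^\sigma}\qquad(0\le t\le T,\ 0\le\sigma\le1).$$

*Proof.* Every smooth solution $f$ of (2) satisfies

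$$\frac d{dt}\int\big(|\nabla f|^2+n|f|^2\big)=\int n_t|f|^2.\tag{10}$$

Let $y=\|f\|_{L^\infty_tH^1}$. Then $\|f(t)\|_4^2\lesssim\|f(t)\|_{H^{1/2}}^2\le y\|f(0)\|_2$. Integrate (10), and use $\big|\int n|f|^2\big|\le A\|f\|_4^2$ and Proposition 5 with $\delta=1/2$. We obtain

$$y^2\le\|f(0)\|_{H^1}^2+CNy\|f(0)\|_2,\qquad\text{so}\qquad y\le\|f(0)\|_{H^1}+CN\|f(0)\|_2.$$

Hence the linear map $f(0)\mapsto f(t)$ has norm $O(1)$ with respect to $\|(N^2-\Delta)^{\sigma/2}\cdot\|_2$, for both $\sigma=0$ and $\sigma=1$. By interpolation of weighted $\ell^2$ spaces, the same holds for $0\le\sigma\le1$. This norm dominates the $H^\sigma$ norm, and the two are comparable for $w(0)$. $\square$

## 4. Proof of Theorem 1

Let $1/2\le s<1$ and $(u_0,n_0,n_1)\in\mathcal H^{s,0}$. Fix $\theta<1$ with $\|u_0\|_2^2\le\theta\|Q\|_{L^2(\mathbb R^2)}^2$. From now on constants may depend on $\theta$. For $N\ge1$, let $v_0$ be the part of $u_0$ with $|k|\le N$, and put

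$$w_0=u_0-v_0,\qquad a=1+\|v_0\|_{H^1}+\|n_0\|_2+\|D^{-1}n_1\|_2.$$

**Proposition 7.** *There is $c>0$, depending only on $\theta$ and the torus, with the following property. Suppose that $T>0$, $N\ge1$ and $0<\delta\le1/2$ satisfy*

$$(1+T)\Big(\frac{a^2}N+\|w_0\|_{H^{1/2}}^2+\kappa_\delta\,a\,\|w_0\|_{H^\delta}\Big)\le c.\tag{11}$$

*Then the solution exists on $[0,T]$, and there*

$$\|u(t)\|_{H^s}+\|n(t)\|_2+\|D^{-1}n_t(t)\|_2\lesssim a+\|u_0\|_{H^s}.\tag{12}$$

*Proof.* It suffices to treat smooth data. Indeed, truncating the Fourier series of the data increases none of the norms in the hypotheses. The solutions with truncated data therefore obey (12) uniformly. By (LWP), applied on finitely many time steps of a fixed length, they converge on $[0,T]$ to the required solution.

So let the solution be smooth. Put $b=\nabla\Delta^{-1}n_t$, so that

$$n_t=\nabla\cdot b,\qquad b_t=\nabla(n+|u|^2),\qquad\|b\|_2=\|D^{-1}n_t\|_2.\tag{13}$$

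Let $v,w$ solve (2) with data $v_0,w_0$. Then $u=v+w$ and $\|v(t)\|_2\le\|u_0\|_2$. Define

$$E(t)=C_0+\int\Big(|\nabla v|^2+n|v|^2+\tfrac12n^2+\tfrac12|b|^2\Big).$$

With $\beta=(1+\theta)/2$, (GN) gives

$$\Big|\int n|v|^2\Big|\le\frac\beta2\|n\|_2^2+\frac1{2\beta}\|v\|_4^4\le\frac\beta2\|n\|_2^2+\frac\theta\beta\|\nabla v\|_2^2+C.$$

Since $\theta<\beta<1$, a large constant $C_0$ makes

$$E\sim1+\|v\|_{H^1}^2+\|n\|_2^2+\|b\|_2^2.\tag{14}$$

In particular $E(0)\le C_1a^2$ for a constant $C_1$. By (13), $\frac d{dt}\frac12\int(n^2+|b|^2)=-\int n_t|u|^2$. Together with (10), this gives

$$E'(t)=\int n_t\big(|v|^2-|u|^2\big)=-\int n_t\big(2\operatorname{Re}v\bar w+|w|^2\big).\tag{15}$$

Suppose that, on an interval $[0,T']\subset[0,T]$ within the lifespan,

$$E\le3C_1a^2,\qquad\|w\|_{H^{1/2}}\le1.\tag{16}$$

Then $\|u\|_4^2\lesssim\|v\|_2\|v\|_{H^1}+\|w\|_{H^{1/2}}^2\lesssim a$. So by (13) and (14), hypothesis (8) holds on $[0,T']$ with $A=C_2a$, where $C_2$ is independent of $c$. For small $c$, (11) gives $N\ge(1+T)A^2$, and Corollary 6 applies to $w$. In particular $\|w(t)\|_{H^{1/2}}\lesssim\sqrt c$. Moreover, (15), Proposition 5 and Corollary 6 give

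$$|E(t)-E(0)|\lesssim(1+T)a^2\Big(\kappa_\delta\,a\,\|w_0\|_{H^\delta}+\|w_0\|_{H^{1/2}}^2\Big)\le ca^2.$$

For small $c$, therefore, (16) improves to $E\le2C_1a^2$ and $\|w\|_{H^{1/2}}\le1/2$. These stronger bounds hold at $t=0$. By continuity, (16) holds for all $t\le T$ in the lifespan.

Now (12) follows from (14) and from Corollary 6 with $\sigma=s$. By (12) and (LWP), the lifespan contains $[0,T]$. $\square$

*Proof of Theorem 1.* Fix $0<\delta<\min(1/2,2s-1)$. With constants depending on the data and $\delta$, we have $a\lesssim N^{1-s}$, and $\|w_0\|_{H^\sigma}\lesssim N^{\sigma-s}$ for $0\le\sigma\le s$. The left side of (11) is therefore $\lesssim(1+T)N^{1-2s+\delta}$. So (11) holds for

$$N=C(1+T)^{1/(2s-1-\delta)}$$

with $C$ large and independent of $T$. By Proposition 7, the solution exists on $[0,T]$, and its norm there is

$$\lesssim N^{1-s}\lesssim(1+T)^{(1-s)/(2s-1-\delta)}.$$

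Taking $\delta$ small gives the stated exponent. Negative times follow from the symmetry $(u,n)(t)\mapsto(\bar u,n)(-t)$. Uniqueness and continuous dependence on compact time intervals follow by iterating (LWP). $\square$

## 5. The endpoint

**Lemma 8.** *Lemma 4 holds with $\kappa_\delta=C/\delta$.*

*Proof.* Let $\Lambda\ge1/\delta$ and $\|V\|_Y=\|f\|_{X^\sigma}=\|g\|_{X^{-\sigma}}=1$. Pairs of comparable frequencies contribute $O(\Lambda^{-1/2})$, uniformly in $\delta$. By symmetry, it remains to sum the three terms of (7) over $K'\le K/8$. By Schur's test, the third terms sum to $O((\delta\Lambda)^{-1})$, which is $O((\delta\Lambda)^{-1/2})$.

In the other two terms, first sum over $K'$ inside $B$. If $\varphi$ has frequencies $\langle k\rangle\le K$, then Cauchy–Schwarz gives

$$\|\varphi\|_\infty\lesssim\delta^{-1/2}K^{1-\sigma}\|\varphi\|_{H^\sigma}.$$

Only the part $V_{\sim K}$ of $V$ with $K/2\le\langle k\rangle\le4K$ contributes, and $\sum_K\|V_{\sim K}(t)\|_2^2\lesssim1$. By Cauchy–Schwarz in $K$ and then in $t$, the first terms sum to at most a constant times

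$$\delta^{-1/2}\int\|f(t)\|_{H^\sigma}\sum_K\|V_{\sim K}(t)\|_2\,K^{1-\sigma}\|\Pi_Kg_K(t)\|_2\,dt\lesssim\delta^{-1/2}\|f\|_{L^2_tH^\sigma}\|g\|_{X^{-\sigma}}\le(\delta\Lambda)^{-1/2}.$$

Since $\sum_KK^2\,1_{\omega>K^2/4}\lesssim\omega$, the second terms sum to at most a constant times

$$\delta^{-1/2}\sum_KK\|\Pi_Kf\|_{L^2_tH^\sigma}\,K^{-\sigma}\|g_K\|_{L^2_{t,x}}\lesssim\delta^{-1/2}\|f\|_{X^\sigma}\|g\|_{L^2_tH^{-\sigma}}\le(\delta\Lambda)^{-1/2}.\qquad\square$$

*Proof of Theorem 2.* For $j\ge4$, take $N=2^j$ and $\delta=1/j$, and put

$$e_j=a^2/N+N^{1/2}\|w_0\|_{H^{1/4}}^2.$$

For each $k$, summing over dyadic $N$ gives

$$\sum_{N\ge|k|}\frac{\langle k\rangle^2}N+\sum_{N<|k|}N^{1/2}\langle k\rangle^{1/2}\lesssim\langle k\rangle.$$

Since $u_0\in H^{1/2}$, it follows that $\sum_je_j<\infty$. Hence $je_j\to0$ along a subsequence.

As $N^\delta=2$, we have $\|w_0\|_{H^\delta}\le2N^{-1/4}\|w_0\|_{H^{1/4}}$. So Lemma 8 gives

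$$\kappa_\delta\,a\,\|w_0\|_{H^\delta}\lesssim j\,\big(aN^{-1/2}\big)\big(N^{1/4}\|w_0\|_{H^{1/4}}\big)\le je_j.$$

Also $a^2/N\to0$ and $\|w_0\|_{H^{1/2}}\to0$. Thus for every $T$, condition (11) holds for some $j$, and Proposition 7 gives the solution on $[0,T]$. Negative times, uniqueness and continuous dependence follow as before. $\square$
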